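\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pc}{\Psi_{\!c}}
\newcommand{\dC}{\dot C^\infty}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\Sf}{\operatorname{Sf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rTr}{\operatorname{\overline{Tr}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Spectral flow and the cobordism invariance of the index\\
on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

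\begin{document}
\maketitle

\begin{abstract}
We prove Moroianu's conjecture that the cobordism invariance of the index on
compact manifolds with corners holds for cusp pseudodifferential operators.
The result extends to every order, to equivariant families and, with spectral
flows in place of indices, to operators which are not of Dirac type. It is the
only relation among the indices of the hyperfaces. We also remove the
hypothesis of full ellipticity: the regularized heat supertraces of the
hyperfaces add up to zero at all times, although in codimension three the
individual terms may diverge for large time.
\end{abstract}

\section{Introduction}

Atiyah and Singer first proved their index theorem \cite{as1} along the lines
of Hirzebruch's proof of the signature formula. The analytic fact which gave
them access to Thom's cobordism theory was that an operator which bounds has
index zero. When the bounding manifold $X$ has corners, its boundary breaks up
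into a set $\cM$ of hyperfaces, each with an index problem of its own.
Moroianu \cite{mor} studied this situation in the calculus $\pc$ of cusp
pseudodifferential operators. There, an operator $A$ on a hermitian bundle
$\cE\to X$ induces on each $H\in\cM$ a family of cusp operators $A_H(\xi)$,
$\xi\in\R$, called its indicial family. One says that $A$ is \emph{of Dirac
type near the boundary} if there are orthogonal splittings
$\cE|_H=\cE_H^+\oplus\cE_H^-$ in which
\begin{equation}\label{dirac}
A_H(\xi)=\begin{bmatrix}\xi&D_H^*\\D_H&-\xi\end{bmatrix}.
\end{equation}
The main theorem of \cite{mor} asserts that $\sum_H\ind(D_H)=0$ when $A$ is a
symmetric elliptic \emph{differential} operator of order $1$ of this form and
all the $D_H$ are fully elliptic, that is, Fredholm. In
\cite[Section 5]{mor} it is conjectured that $A$ may be pseudodifferential.
We prove the following stronger statement.

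\begin{thm}\label{main}
Let $X$ be a compact manifold with corners and $A\in\pc^m(X,\cE)$ a symmetric
elliptic operator of order $m>0$.
\begin{enumerate}
\item[(a)] If $A_H(\xi)$ is Fredholm for all $H\in\cM$ and $\xi\in\R$, then the
spectral flows of the indicial families satisfy
\[\sum_{H\in\cM}\sfl(A_H)=0.\]
\item[(b)] Assume that for every $H\in\cM$ there is an orthogonal splitting
$\cE|_H=\cE_H^+\oplus\cE_H^-$ in which
\begin{equation}\label{gdirac}
A_H(\xi)=\begin{bmatrix}b_H^+(\xi)&D_H(\xi)^*\\D_H(\xi)&-b_H^-(\xi)\end{bmatrix},
\qquad \xi\, b_H^\pm(\xi)\ge0,
\end{equation}
that $A_H(\xi)$ is invertible for $\xi\ne0$, and that $D_H:=D_H(0)$ is fully
elliptic. Then
\[\sum_{H\in\cM}\ind(D_H)=0.\]
\end{enumerate}
\end{thm}

Invertibility for $\xi\neq0$ is automatic when $b^\pm_H(\xi)=\xi$, so (b)
contains the conjecture. It is important to let $D_H(\xi)$ vary with $\xi$. An
indicial family which is constant in $\xi$ has its kernel supported on the
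diagonal (cf.\ \cite[Lemma 2]{mor}), so in (\ref{dirac}) the $D_H$ are
differential even when $A$ is not. Orders $m\le0$ are covered by
Remark \ref{order}.

We deduce Theorem \ref{main} from a trace identity, Theorem \ref{law}, which
holds for every symmetric elliptic cusp operator of positive order. This
identity also tells us what remains of cobordism invariance when the $D_H$ in
(\ref{dirac}) are not Fredholm: the regularized heat supertraces of the $D_H$
add up to zero at every time (Theorem \ref{heat}). If $X$ has corners of
codimension at most two, each supertrace converges for large time to an
average of two weighted indices. The corresponding statement for
$L^2$-indices is false, and in codimension three the limit can be infinite
(Proposition \ref{diverge}).

The introduction of \cite{mor} also raises the problem of families. We solve
it in Theorem \ref{fam}, in integral equivariant $K$-theory, allowing the
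hyperfaces to be permuted. Finally, Theorem \ref{converse} shows that on a
connected $X$ every collection of integers with sum zero occurs in
Theorem \ref{main}(b).

In the absence of corners, cobordism invariance for pseudodifferential
operators was proved by Carvalho \cite{car1} and by Moroianu \cite{mor2}, who
uses (\ref{gdirac}) with $b^\pm_H=\xi$. For families see Melrose and Rochon
\cite{mr} and Carvalho \cite{car2}, and for a formulation by spectral flow see
Krainer \cite[Appendix A]{kra}. With corners, the case of admissible Dirac
operators also follows from work of Bunke \cite{bunke} and Loya \cite{loya},
as explained in \cite{mor}.

Closest to the Fredholm part of this paper is the $K$-theory of the
$b$-calculus, studied by Melrose and Nistor \cite{mn}, by Carrillo Rouse and
Lescure \cite{cl} and, for families whose total space has embedded faces, by
Thiry \cite{thiry}. The lowest connecting map in these computations is a sum
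over the hyperfaces. Once $A$ is replaced by the unitary of
Section \ref{families}, the $b$-analogue of Theorem \ref{main}(a), and of the
corresponding non-equivariant case of Theorem \ref{fam}, could be extracted
from them. We have not seen this consequence drawn, and these methods do not
give the trace identity in the non-Fredholm case. The use of that unitary, and
the idea of reading spectral flow as a current, come from the theory of edge
states \cite{krs}; see \cite{pps,po} for related results on currents along
hinges and interfaces.

We take the basic properties of the cusp calculus from \cite{lm,mn2}. They are
recalled in the next section.

\section{Review of the cusp algebra}\label{review}

The hyperfaces of $X$ are assumed to be embedded, but not necessarily
connected. Fix defining functions $x_H$ and put $t_H=1/x_H$. Fix also
compatible collars, so that for $S\subset\cM$ the face
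$F_S=\bigcap_{H\in S}H$ has a neighborhood $[0,\epsilon_0)^S\times F_S$. On the
collar of $H$ the metric of $X^\circ$ has the form $dt_H^2+g^H$, and the
hermitian bundle $\cE$ is pulled back from $H$. We write $W^r$ for the Sobolev
spaces of this metric, and $\dC$ for the smooth sections vanishing to infinite
order at $\partial X$.

\subsection{Cusp pseudodifferential operators}
Let $u_H=t_H-t_H'$ on $X^\circ\times X^\circ$. The kernel of
$P\in\pc^m=\pc^m(X,\cE)$ has a classical conormal singularity on the diagonal
and decays rapidly in all the $u_H$. Near $F_S$, in the variables
$(x_H,u_H)_{H\in S}$, it is smooth up to $x_H=0$. In particular, $\pc^m$ is
preserved when kernels are multiplied by a smooth function of $(x_H,u_H)$ all
of whose derivatives grow at most polynomially in $u_H$.

The cusp operators form a filtered $*$-algebra. Elements of $\pc^m$ preserve
$\dC$ and map $W^r$ to $W^{r-m}$, and elliptic elements have parametrices
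modulo $\pc^{-\infty}$. Hence a symmetric elliptic $A$ of order $m>0$ is
self-adjoint on $W^m$, with core $\dC$. By elliptic regularity, the norm of
$(A-\zeta)^{-1}:W^r\to W^{r+m}$ is bounded by a polynomial in $|\zeta|$ and
$|\operatorname{Im}\zeta|^{-1}$.

Let $V_H$ be the vector field $\partial_{t_H}$, cut off by a function of $t_H$
so as to be supported in the collar, and set
\[\alpha_H(P)=[t_H,P],\qquad \delta_H(P)=t_H^2[V_H,P].\]
On kernels, $\alpha_H$ is multiplication by $u_H$, while $\delta_H$ acts as
$-\partial_{x_H}$ near $x_H=0$. Both operations preserve $\pc^m$. The Sobolev
embedding theorem and Schur's test turn the description of the kernels into
the criterion
\begin{equation}\label{crit}
K\in\pc^{-\infty}\iff \omega(K):W^{-r}\to W^r\text{ is bounded for all $r$ and
all words $\omega$ in the }\alpha_H,\delta_H.
\end{equation}
These norms define the topology of $\pc^{-\infty}$.

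\subsection{The indicial families}
Freezing the kernel of $P$ at $x_H=0$, $H\in S$, gives a translation-invariant
operator $\tilde P_S$ on $\R^S\times F_S$. It is a cusp operator on
$\overline\R^S\times F_S$, where $\overline\R=[-\infty,\infty]$. Its Fourier
transform
\[P_S(\xi)=\int_{\R^S}e^{-iu\cdot\xi}\tilde P_S(u)\,du\in\pc^m(F_S,\cE)\]
is the indicial family. Thus $-i\partial_{t_H}$ corresponds to $\xi_H$. (The
opposite sign is used in \cite{mor}, which merely exchanges $D_H$ and
$D_H^*$.)

The maps $P\mapsto P_S$ are $*$-homomorphisms and can be computed one
hyperface at a time. The family $P_S(\xi)$ is smooth in $\xi$, and its
principal symbol on $F_S$ does not depend on $\xi$. It is uniformly bounded on
$L^2$ if $m\le 0$, and Schwartz in $\xi$ if $m=-\infty$. Applying this to a
parametrix of a symmetric elliptic $A$ of positive order, we get
\begin{equation}\label{large}
|A_H(\xi)|\ge c>0\quad\text{for large }|\xi|.
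\end{equation}
An elliptic operator is called fully elliptic if all the $P_H(\xi)$ are
invertible. This is equivalent to being Fredholm \cite[Theorem 3.3]{lm}.

We need two more consequences of the form of the kernels. Let
$j_L:L^2(\R^S\times F_S)\to L^2(X)$ be translation by $L$ in each $t_H$,
$H\in S$, followed by a fixed cut-off to the neighborhood of $F_S$. As
$L\to\infty$ we have $\|j_Lw\|\to\|w\|$, $j_Lw\to0$ weakly, and
\begin{equation}\label{shift}
\|Pj_Lw-j_L\tilde P_Sw\|\to0\qquad(w\in\dC).
\end{equation}
In particular, \emph{a compact cusp operator has vanishing indicial families}.

Next, let $K\in\pc^{-\infty}$. Schur's test gives
$\|1_{\{t_H>L\}}K\|\le\sup_\xi\|K_H(\xi)\|+O(1/L)$, while $K$ becomes compact
when multiplied by the indicator function of the set where all $t_H\le L$. So
the norm of $K$ modulo compact operators satisfies
\begin{equation}\label{ess}
\|K\|_{\rm ess}\le\sum_{H\in\cM}\sup_\xi\|K_H(\xi)\|.
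\end{equation}

\subsection{Functions of an elliptic operator}
The complex powers used in \cite{mor} require an invertible perturbation of
$A^2$. We use instead Schwartz functions of $A$ itself.

\begin{lem}\label{fc}
Let $A\in\pc^m$ be symmetric and elliptic, $m>0$. Then $f\mapsto f(A)$ is a
continuous map $\cS(\R)\to\pc^{-\infty}$, and $f(A)_S(\xi)=f(A_S(\xi))$. If $A$
depends smoothly on a parameter, so does $f(A)$.
\end{lem}

\begin{proof}
Let $R=(A-\zeta)^{-1}$, $\zeta\notin\R$. The family
$e^{i\theta\cdot t}Ae^{-i\theta\cdot t}$, $\theta\in\R^\cM$, is smooth in
$\pc^m$. Hence $e^{i\theta\cdot t}Re^{-i\theta\cdot t}$ is a smooth family of
bounded operators on every $W^r$. A section $w$ lies in $\dC$ exactly when
$\theta\mapsto e^{i\theta\cdot t}w$ is smooth in every $W^r$, so $R$ preserves
$\dC$. The following computations take place on that space.

Dropping the subscript $H$, put
$\beta(P)=t^2Pt^{-2}=P+2\alpha(P)x+\alpha^2(P)x^2$. Then $\alpha$ is a
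derivation, $\delta(PQ)=\delta(P)Q+\beta(P)\delta(Q)$, and
\[\alpha(R)=-R\,\alpha(A)R,\qquad \delta(R)=-\beta(R)\,\delta(A)R.\]
Let $\cR$ be the span of the products $RP_1R\cdots P_kR\,\phi$, where $k\ge0$
and $P_j\in\pc^m$, $\phi\in C^\infty(X)$ do not depend on $\zeta$. By these
formulae, $\cR$ is stable under all the $\alpha_H$ and $\delta_H$. Therefore
the norm of $\omega(R):W^r\to W^{r+m}$ is polynomially bounded in $|\zeta|$ and
$|\operatorname{Im}\zeta|^{-1}$ for every word $\omega$.

We now use the Helffer--Sj\"ostrand formula \cite[Chapter 8]{ds}
\begin{equation}\label{hs}
f(A)=\frac1\pi\int_\C\bar\partial\tilde f(\zeta)\,(A-\zeta)^{-1}\,d^2\zeta.
\end{equation}
For any $N$, the extension $\tilde f$ can be chosen with support in
$|\operatorname{Im}\zeta|\le1$ and with
$|\bar\partial\tilde f|\le C|\operatorname{Im}\zeta|^N(1+|\zeta|)^{-N}$, where
$C$ is a Schwartz seminorm of $f$. So $\omega(f(A))$ is bounded on each $W^r$
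by a seminorm of $f$. Write $f(A)=(A-i)^{-k}f_k(A)$ with
$f_k=(\lambda-i)^kf$. The Leibniz rules show that
$\omega(f(A)):W^r\to W^{r+km}$ is bounded in the same way for every $k$, and
(\ref{crit}) gives the first claim. The derivatives of $R$ with respect to a
parameter also lie in $\cR$, with locally uniform bounds, which gives the last
claim.

Apply $R$ to (\ref{shift}) with $P=A-\zeta$. Since $(\tilde A_S-\zeta)\dC$ is
dense, we find that $f(A)j_L-j_Lf(\tilde A_S)\to0$ strongly for
$f=(\lambda-\zeta)^{-1}$. By the Stone--Weierstrass theorem this holds for all
$f\in C_0(\R)$. Comparison with (\ref{shift}) for $P=f(A)$ shows that
$\widetilde{f(A)}_S=f(\tilde A_S)$, and it remains to take Fourier transforms.
\end{proof}

\subsection{The regularized trace}
Write $x^z=\prod_Hx_H^{z_H}$ and let $K\in\pc^{-\infty}$. When all
$\operatorname{Re}z_H$ are large, $x^zK$ is of trace class,
$\Tr[P,x^zK]=0$ for every cusp operator $P$, and
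$\Tr(x^zK)=\int_Xx^z\kappa\,d\mathrm{vol}$. Here $\kappa\in C^\infty(X)$ is the
pointwise trace of the kernel on the diagonal. The density $d\mathrm{vol}$ is
$\prod_H x_H^{-2}$ times a smooth density. So this function of $z$ extends
meromorphically, and near $z=0$ it has at most simple poles along the
hyperplanes $z_H=0$. We denote by $\rTr K$ the constant term of its Laurent
expansion at $0$. This is a continuous functional on $\pc^{-\infty}$.

If $K$ has finite rank, then $\rTr K=\Tr K$. Indeed $\Tr(x^zK)\to\Tr K$ as
$z\to0$ through positive values, which excludes polar terms.

The next statement is a version for corners of Melrose's trace defect formula
\cite{mel}; compare \cite[Section 4]{lm}. Put
$\partial_S=\prod_{H\in S}\partial_{\xi_H}$. Terms with $F_S=\emptyset$ are
understood to be zero.

\begin{prop}\label{defect}
For $P\in\pc^m$ and $K\in\pc^{-\infty}$,
\[\rTr[P,K]=-\sum_{\emptyset\ne S\subset\cM}\Big(\frac i{2\pi}\Big)^{|S|}
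\int_{\R^S}\rTr\big(\partial_SP_S(\xi)\,K_S(\xi)\big)\,d\xi.\]
\end{prop}

\begin{proof}
The kernel of $x^{-z}Px^z$ is that of $P$ multiplied by
\[\prod_H(1-x_Hu_H)^{-z_H}=\prod_H(1+z_Hx_Hq_H),\qquad
q_H=u_H\int_0^1(1-rx_Hu_H)^{-z_H-1}dr.\]
Both $1-x_Hu_H=t_H'/t_H$ and its inverse are $O(1+|u_H|)$. So multiplying the
kernel of $P$ by $\prod_{H\in S}q_H$ yields an entire family
$P^{(S)}(z)\in\pc^m$, which depends only on $(z_H)_{H\in S}$. Since $q_H=u_H$
at $x_H=0$, its indicial family at $F_S$ is $i^{|S|}\partial_SP_S$. For large
real parts, and hence for all $z$,
\[\Tr(x^z[P,K])=\Tr\big(x^z(P-x^{-z}Px^z)K\big)
=-\sum_{S\ne\emptyset}\Tr\Big(x^z\prod_{H\in S}(z_Hx_H)\,P^{(S)}(z)K\Big).\]
For $\kappa\in C_c^\infty[0,\infty)$, the function
$z\int_0^\infty x^{z+1}\kappa(x)\,dx/x^2$ is regular at $z=0$ with value
$\kappa(0)$. Thus the term indexed by $S$ is regular at $z_H=0$ for $H\in S$,
and its value there is obtained by restricting the trace density to $F_S$. By
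Fourier inversion at $u=0$, this value is
\[(2\pi)^{-|S|}\int_{\R^S}\Tr\Big(\prod_{G\notin S}x_G^{z_G}\;
i^{|S|}\partial_SP_S(\xi)K_S(\xi)\Big)d\xi.\]
Now take the constant term in the remaining variables.
\end{proof}

\section{Cobordism invariance for pseudodifferential operators}\label{psdo}

The following identity involves no assumption on the indicial families.

\begin{thm}\label{law}
Let $A\in\pc^m(X,\cE)$ be symmetric and elliptic, $m>0$. For every
$f\in\cS(\R)$,
\begin{equation}\label{sum}
\sum_{\emptyset\ne S\subset\cM}\Big(\frac i{2\pi}\Big)^{|S|}
\int_{\R^S}\rTr\big(\partial_SA_S(\xi)\,f(A_S(\xi))\big)\,d\xi=0.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{fc} we may apply Proposition \ref{defect} to $P=A$ and
$K=f(A)$. These operators commute.
\end{proof}

To interpret the terms with $|S|=1$ we use an integral formula for the
spectral flow. Such formulae are well known (see for instance \cite{wahl}),
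and the case we need has a short proof.

\begin{lem}\label{flow}
Let $C(\xi)$, $\xi\in\R$, be self-adjoint Fredholm operators with a common
domain, depending smoothly on $\xi$ as bounded operators on that domain.
Assume that $|C(\xi)|\ge c>0$ for large $|\xi|$. Then there is $\epsilon>0$
such that for $f\in C_c^\infty(-\epsilon,\epsilon)$ all the $f(C(\xi))$ have
finite rank and
\[\int_\R\Tr\big(C'(\xi)f(C(\xi))\big)\,d\xi=\sfl(C)\int_\R f.\]
\end{lem}

\begin{proof}
Let $|C(\xi)|\ge c$ for $|\xi|\ge L$. By compactness, there is $\epsilon<c$
such that $(-\epsilon,\epsilon)$ misses all the essential spectra. Let
$\supp f\subset(-a,a)$ with $a<\epsilon$. Choose a subdivision
$-L=\xi_0<\dots<\xi_n=L$ and numbers $a_j\in(a,\epsilon)$ such that $\pm a_j$
is not in the spectrum of $C(\xi)$ for $\xi\in[\xi_{j-1},\xi_j]$. By the
definition of the spectral flow \cite{blp},
\[\sfl(C)=\sum_j\Big[\operatorname{rank}1_{[0,a_j]}(C(\xi))\Big]_{\xi_{j-1}}^{\xi_j}.\]

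On $[\xi_{j-1},\xi_j]$ the projections $\Pi_j=1_{[-a_j,a_j]}(C)$ are smooth
and of finite rank. Trivialize their ranges by parallel transport. Then
$C\Pi_j$ becomes a hermitian matrix with derivative $\Pi_jC'\Pi_j$. For
$F(\lambda)=\int_{-\infty}^\lambda f$ it follows that
\[\Tr(C'f(C))=\frac d{d\xi}\Tr(\Pi_jF(C)).\]
The function $h=F-(\int f)1_{[0,\infty)}$ is supported in $(-a,a)$, so
\[\Tr(\Pi_jF(C))=\Tr h(C)+\Big(\int f\Big)\operatorname{rank}1_{[0,a_j]}(C).\]
Integrate and sum over $j$. The terms $\Tr h(C)$ telescope, and they vanish at
$\pm L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By (\ref{large}), Lemma \ref{flow} applies to each $A_H$. Choose $f$ with
$\int f=1$ and with support small enough for all $H$. The operators
$f(A_H(\xi))$ have finite rank, so their indicial families vanish. By
Lemma \ref{fc}, this means that $f(A_S(\xi))=0$ whenever $|S|\ge2$. In the
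remaining terms of (\ref{sum}) the regularized trace is the ordinary one, and
by Lemma \ref{flow} the identity reads $\frac i{2\pi}\sum_H\sfl(A_H)=0$.

(b) By continuity $b_H^\pm(0)=0$, so $A_H(0)$ is Fredholm and (a) applies. It
remains to see that $\sfl(A_H)=\ind(D_H)$. Let $\gamma=\pm1$ on $\cE^\pm_H$,
and for $|\xi|\le1$, $0\le s\le1$ set
\begin{equation}\label{homot}
C_s(\xi)=(1-s)A_H(\xi)+s\big(\xi\gamma+A_H(0)\big).
\end{equation}
Up to the bounded term $s\xi\gamma$, these are symmetric cusp operators on $H$
with the same principal symbol. So they are self-adjoint on $W^m$. We have
$C_s(0)=A_H(0)$, and (\ref{gdirac}) gives
\[\xi\operatorname{Re}\langle C_s(\xi)w,\gamma w\rangle\ge s\xi^2\|w\|^2.\]
Hence $C_s(\xi)$ is invertible for $\xi\ne0$ and all $s$, and
$\sfl(A_H)=\sfl(C_1)$. The path $C_1$ preserves
$\ker A_H(0)=\ker D_H\oplus\ker D_H^*$, where it acts as $\xi\oplus(-\xi)$. On
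the orthogonal complement it is invertible, because
$C_1(\xi)^2=\xi^2+A_H(0)^2$. Thus $\sfl(C_1)=\ind(D_H)$.
\end{proof}

\begin{rem}\label{order}
Part (b) also holds for $m\le0$, with invertibility understood between the
appropriate Sobolev spaces. Take $\Lambda=1+P^*P$ with $P$ elliptic of order
$(1-m)/4$, and apply (a) to $\Lambda A\Lambda\in\pc^1$. On each $H$, deform
$\Lambda_H$ linearly to $\frac12(\Lambda_H+\gamma\Lambda_H\gamma)$ through
elliptic operators $\ge1$. This does not change the spectral flow of
$\Lambda_HA_H\Lambda_H$. It leads to a path of the form (\ref{gdirac}) in which
$D_H$ is composed with isomorphisms, so that spectral flow is $\ind(D_H)$.
\end{rem}

\section{Cobordism invariance without full ellipticity}\label{nonfred}

For an elliptic cusp operator $D$ of positive order and $\tau>0$, set
\[\ind_\tau(D)=\rTr e^{-\tau D^*D}-\rTr e^{-\tau DD^*}.\]
This is defined by Lemma \ref{fc}, applied to
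$\left[\begin{smallmatrix}0&D^*\\D&0\end{smallmatrix}\right]$. Its limit as
$\tau\to\infty$, when it exists, is a version of the Witten index.

\begin{thm}\label{heat}
Let $A\in\pc^1(X,\cE)$ be symmetric, elliptic and of the form (\ref{dirac}) at
every hyperface. The $D_H$ need not be Fredholm. Then
\begin{equation}\label{heatsum}
\sum_{H\in\cM}\ind_\tau(D_H)=0\qquad\text{for all }\tau>0.
\end{equation}
Moreover, the following holds as $\tau\to\infty$.
\begin{enumerate}
\item[(a)] If $D_H$ is fully elliptic, then $\ind_\tau(D_H)\to\ind(D_H)$.
\item[(b)] Let $H$ be a manifold with boundary, and let
$t\in C^\infty(H^\circ,\R)$ equal $t_G$ near each $G\cap H$, $G\neq H$. Then
$D_H^{\pm\epsilon}=e^{\mp\epsilon t}D_He^{\pm\epsilon t}$ is Fredholm for small
$\epsilon>0$, and
\[\ind_\tau(D_H)\to\tfrac12\big(\ind(D_H^{\epsilon})+\ind(D_H^{-\epsilon})\big).\]
\end{enumerate}
In particular, if $X$ has corners of codimension at most two, then
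\[\sum_{H\in\cM}\big(\ind(D_H^{\epsilon})+\ind(D_H^{-\epsilon})\big)=0.\]
\end{thm}

\begin{proof}
Let $\gamma_H=\pm1$ on $\cE_H^\pm$. For $H\in S$ we have
$\partial_{\xi_H}A_S=\gamma_H$, so $\partial_SA_S=0$ if $|S|\ge2$. Take
$f(\lambda)=e^{-\tau\lambda^2}$ in (\ref{sum}). Since
$A_H(\xi)^2=\xi^2+A_H(0)^2$, the integral indexed by $\{H\}$ equals
$\sqrt{\pi/\tau}\,\ind_\tau(D_H)$. This proves (\ref{heatsum}).

(a) Let $D$ be any fully elliptic operator of order $1$ and
$C=\left[\begin{smallmatrix}0&D^*\\D&0\end{smallmatrix}\right]$. Choose
$\phi\in C_c^\infty(\R)$ equal to $1$ near $0$ and vanishing on the nonzero
spectrum of $C$. Then $e^{-\tau C^2}$ is the projection on $\ker C$ plus
$f_\tau(C)$, where $f_\tau=(1-\phi)e^{-\tau\lambda^2}$. As $f_\tau\to0$ in
$\cS(\R)$, Lemma \ref{fc} gives $\ind_\tau(D)\to\ind(D)$.

(b) We first derive a formula valid for any hyperface $H$. By (\ref{dirac}) at
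$H$ and at $G$, we have $A_{\{H,G\}}=\xi_H\gamma_H+\xi_G\gamma_G+C$, where
$\gamma_H$, $\gamma_G$ and $C$ anticommute in pairs. So the indicial family of
$D_H$ at $G\cap H$ is
\[c_G(i\xi_G+T_G),\qquad c_G=-i\gamma_G,\quad T_G=i\gamma_GC|_{\cE_H^+},\]
with $c_G$ unitary and $T_G$ symmetric and elliptic. Proposition \ref{defect} on
$H$ again has no terms with $|S|\ge2$, and it gives
\begin{equation}\label{deriv}
\frac d{d\tau}\ind_\tau(D_H)=\rTr\big[D_H,D_H^*e^{-\tau D_HD_H^*}\big]
=\frac1{\sqrt{4\pi\tau}}\sum_{G\ne H}\rTr\big(T_Ge^{-\tau T_G^2}\big).
\end{equation}

Now let $H$ be a manifold with boundary. We argue as in
\cite[Chapter 9]{mel}. The operator $T=\bigoplus_GT_G$ acts on a closed
manifold. Passing from $D_H$ to $D_H^\epsilon=D_H+\epsilon[D_H,t]$ replaces $T$
by $T+\epsilon$. So $D_H^\epsilon$ is fully elliptic for small $\epsilon\ne0$,
and its index depends only on the sign of $\epsilon$. Integrating
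(\ref{deriv}) for $D_H^\epsilon$ and using (a), we get
\[\ind(D_H^\epsilon)=\ind_\tau(D_H^\epsilon)
+\sum_{\mu\in\operatorname{spec}T}h_\tau(\mu+\epsilon),\qquad
h_\tau(\mu)=\int_\tau^\infty\frac{\mu e^{-r\mu^2}}{\sqrt{4\pi r}}\,dr,\]
where eigenvalues are counted with multiplicity. The function $h_\tau$ is odd,
continuous away from $0$, and bounded in modulus by $e^{-\tau\mu^2}$. Add the
formulae for $\epsilon$ and $-\epsilon$, so that the terms with $\mu=0$
cancel, and let $\epsilon\to0$ using Lemma \ref{fc}. The result is
\[\ind(D_H^\epsilon)+\ind(D_H^{-\epsilon})
=2\ind_\tau(D_H)+2\sum_{\mu\ne0}h_\tau(\mu).\]
The last sum tends to $0$ as $\tau\to\infty$.
\end{proof}

\subsection{Examples}
We show that Theorem \ref{heat} cannot in general be stated in terms of
$L^2$-indices or of large-time limits. On the cube $\overline\R^n$ we use
coordinates $y_j$, with $t_H=\pm y_j$ near the hyperfaces. We write
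$p_j=-i\partial_{y_j}$, and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli
matrices.

On the square let $A=\sigma_1p_1+\sigma_2p_2+\mu\sigma_3$, where
$\mu\in C^\infty(\overline\R^2,\R)$ takes the constant values $1,-1,0,0$ near
the four vertices, in counterclockwise order. Then (\ref{dirac}) holds with
$D_H=\partial_y-\mu$, where $y$ runs counterclockwise along the edge $H$. The
edge on which $\mu$ goes from $1$ to $-1$ has $L^2$-index $1$. On each of the
other edges, the solutions of $D_Hw=0$ and of $D_H^*w=0$ are constant near one
end, so the $L^2$-index is $0$. Thus \emph{the $L^2$-indices add up to $1$}.
The limits in Theorem \ref{heat} are $1,-\frac12,0,-\frac12$.

\begin{prop}\label{diverge}
On $\overline\R^3$ there is a differential operator $A$ as in
Theorem \ref{heat} such that, for one hyperface $H$,
\[\ind_\tau(D_H)=-\frac1\pi\log\tau+O(1)\qquad(\tau\to\infty).\]
\end{prop}

\begin{proof}
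Let $v=(1+y_1^2)^{-1/2}$. Let $\rho:\R\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\le s\le1$ set
\[T_s=\sigma_2p_1+(2\sigma_1+s)v,\qquad D=\partial_{y_2}+T_{\rho(y_2)},\qquad
A=\begin{bmatrix}p_3&D^*\\D&-p_3\end{bmatrix}.\]
The coefficients of $p_1,p_2,p_3$ in $A$ are anticommuting hermitian
involutions. The term of order zero anticommutes with the last two of them and
vanishes at $y_1=\pm\infty$. So (\ref{dirac}) holds at every hyperface, and
$D_H=D$ for $H=\{y_3=+\infty\}$.

\emph{Reduction to one dimension.} In (\ref{deriv}), the edges
$y_2=\pm\infty$ carry the operators $T_1$ and $-T_0$. The edges
$y_1=\pm\infty$ carry $\mp\sigma_2p_2$ and contribute nothing. With
$F(\lambda)=\lambda e^{-\tau\lambda^2}$ we obtain
\[\frac d{d\tau}\ind_\tau(D)=\frac1{\sqrt{4\pi\tau}}\int_0^1
\frac d{ds}\rTr F(T_s)\,ds.\]

We claim that $\frac d{ds}\rTr F(T_s)=\rTr(vF'(T_s))$. The indicial families
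of $v$ and of $\frac d{ds}f(T_s)$, $f\in\cS(\R)$, vanish. So by
Proposition \ref{defect} we may permute cyclically, under $\rTr$, products of
one of them with smoothing operators. Write $F=f_1f_2f_3$ with
$f_j\in\cS(\R)$. From (\ref{hs}) and $\frac d{ds}R=-RvR$ we get
\[\rTr\Big(f_3(T_s)\frac{df_1(T_s)}{ds}f_2(T_s)\Big)
=\rTr\big(v\,(f_1'f_2f_3)(T_s)\big),\]
and the claim follows from the Leibniz rule. Since
$F'=2\sqrt\tau\,\partial_\tau(\sqrt\tau e^{-\tau\lambda^2})$, we conclude that
\begin{equation}\label{red}
\ind_\tau(D)=\mathrm{const}+\frac1\pi\int_0^1
\Big(\mathrm{f.p.}\!\int_\R v(y)\,e_s(\tau,y)\,dy\Big)ds,\qquad
e_s(\tau,y)=\sqrt{\pi\tau}\,\tr e^{-\tau T_s^2}(y,y).
\end{equation}
Here f.p.\ denotes the finite part which defines $\rTr$. We shall prove that,
uniformly in $s$ and $\tau\ge1$,
\begin{equation}\label{est}
0\le v(y)\,e_s(\tau,y)\le\frac C{\sqrt\tau},\qquad\quad
|e_s(\tau,y)-1|\le\frac{C\sqrt\tau}{|y|}\quad\text{for }|y|\ge4\sqrt\tau.
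\end{equation}
Then the inner integral in (\ref{red}) equals
$\mathrm{f.p.}\int_{|y|\ge4\sqrt\tau}dy/|y|+O(1)=-\log\tau+O(1)$, and the
proposition follows.

\emph{The first estimate.} We have $T_0^2=p_1^2+4v^2-2v'\sigma_3$ and
$|v'|\le v^2$. Hence $\|T_0w\|^2\ge\|w'\|^2+2\|vw\|^2$, and so
$\|T_sw\|\ge(1-2^{-1/2})\|T_0w\|$. Integrating $(v|w|^2)'$ gives
\[v(y)|w(y)|^2\le\|vw\|^2+2\|vw\|\,\|w'\|\le C\|T_sw\|^2.\]
For $w=e^{-\tau T_s^2/2}w_0$ the right-hand side is at most
$C\tau^{-1}\|w_0\|^2$. Therefore $v(y)\tr e^{-\tau T_s^2}(y,y)\le C/\tau$.

\emph{The second estimate.} In the variable $\eta=y/\sqrt\tau$, the operator
$\sqrt\tau\,T_s$ becomes $T=T^0+V$, where $T^0=-i\sigma_2\partial_\eta$ and
$|V(\eta)|\le3/|\eta|$. With $h(\lambda)=e^{-\lambda^2/2}$ and an orthonormal
basis $a_1,a_2$ of $\C^2$,
\[e_s(\tau,y)=\sqrt\pi\sum_{j=1}^2\|h(T)(\delta_\eta a_j)\|^2,\]
where $\delta_\eta$ is the Dirac mass at $\eta$. The same expression with $T^0$
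in place of $T$ equals $1$.

Let $|\eta|\ge4$ and let $w\in L^2$ be supported in $[\eta-1,\eta+1]$. The
group $e^{irT^0}$ propagates at unit speed, so Duhamel's formula gives
\[\|e^{irT}w-e^{irT^0}w\|\le8|r|\,\|w\|/|\eta|\]
for $|r|\le|\eta|/4$. For larger $|r|$ this is trivial. By Fourier inversion,
$\|f(T)w-f(T^0)w\|\le C_f\|w\|/|\eta|$ for $f\in\cS(\R)$. Now write
$\delta_\eta a_j=T^0w_1+w_2$, with $w_1,w_2\in L^2$ supported in
$[\eta-1,\eta+1]$ and of norms independent of $\eta$. Then, in $L^2$,
\[h(T)(\delta_\eta a_j)=Th(T)w_1+h(T)w_2-h(T)Vw_1
=h(T^0)(\delta_\eta a_j)+O(1/|\eta|).\]
This proves (\ref{est}).
\end{proof}

The divergence is caused by a potential decaying like $1/t_H$. For operators
which are exactly translation invariant on the collars, we do not know whether
$\ind_\tau(D_H)$ converges in every codimension.

\section{Cobordism invariance for families}\label{families}

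Traces do not detect torsion in $K$-theory, so here we use a different
argument. It gives in particular a second proof of Theorem \ref{main}.

Let a compact Lie group $\Gamma$ act on a smooth fiber bundle over a compact
manifold $B$, with fiber $X$. We assume that the fibers carry the data of
Section \ref{review}, smoothly in $b\in B$ and invariantly under $\Gamma$, and
that the local trivializations respect the defining functions and collars.
Both $\Gamma$ and the monodromy may permute the hyperfaces, together with
these data. Let $Y\to B$ be the bundle whose fiber is the disjoint union of
the hyperfaces. A family $A$ of cusp operators has an indicial family
$A_Y(\xi)=\bigoplus_HA_H(\xi)$ acting on the fibers of $Y$.

All families below are $\Gamma$-equivariant. Continuity refers to the operator
norm in local trivializations, and for unbounded operators to the norm of the
resolvent.

We first recall the spectral flow of a family. Let $C(\xi)$, $|\xi|\le L$, be
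a continuous path of families of self-adjoint Fredholm operators on a Hilbert
bundle $\mathcal H\to B$, invertible at $\xi=\pm L$. Choose $\epsilon>0$ so
that $[-\epsilon,\epsilon]$ misses all the essential spectra, as well as the
spectra at $\pm L$. Let $\chi$ be a smooth real function, equal to $0$ on
$(-\infty,-\epsilon]$ and to $1$ on $[\epsilon,\infty)$, and set
\[g=e^{2\pi i\chi}-1,\qquad k(\xi)=g(C(\xi)).\]
Extended by zero, $k$ is a continuous family of compact operators, and $1+k$ is
unitary. Let $\cW(k)$ be the compression of $k(-i\partial_t)$ to
$L^2(\R_+,\mathcal H)$. The Wiener--Hopf operators $1+\cW(k)$ are Fredholm,
and we put
\[\Sf(C)=\ind(1+\cW(k))\in K_\Gamma(B).\]

This is the image of the class of $1+k$ under Bott periodicity, in Atiyah's
description \cite{at}. It does not depend on $\chi$, it is additive and
homotopy invariant, and it vanishes on invertible paths. It equals $\pm[V]$
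for the path $\pm\xi$ on a vector bundle $V$. When $B$ and $\Gamma$ are
trivial it is the winding number of $1+k$, which is $\sfl(C)$
\cite{blp,wahl}.

\begin{thm}\label{fam}
Let $A$ be a smooth $\Gamma$-equivariant family of symmetric elliptic cusp
operators of order $m>0$. If all the $A_Y(\xi)$ are Fredholm, then
$\Sf(A_Y)=0$. If the hypotheses of Theorem \ref{main}(b) hold in each fiber,
for a $\Gamma$-invariant splitting of $\cE$ over $Y$, then
\[\ind\Big(\bigoplus_HD_H\Big)=0\quad\text{in }K_\Gamma(B).\]
When the hyperfaces are not permuted, this reads $\sum_H\ind(D_H)=0$.
\end{thm}

\begin{proof}
The bound (\ref{large}) is uniform over $B$. So we can choose $L$ and $g$ as
above for $C=A_Y$ in such a way that $g(A_Y(\xi))=0$ for all $|\xi|\ge L$. By
Lemma \ref{fc}, $K=g(A)$ is a family in $\pc^{-\infty}$ with indicial family
$K_Y=k$. The family $1+K=e^{2\pi i\chi(A)}$ is unitary, so its index is zero.
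We show that this index is also $\Sf(A_Y)$.

Let $\rho$ be as in the proof of Proposition \ref{diverge}. For large $N$ put
\[\varphi_H=\prod_{G\ne H}\big(1-\rho(t_G-N)\big),\qquad
\psi_H=\rho(t_H-N-2)\,\varphi_H,\qquad K'=\sum_H\psi_H\tilde K_H\psi_H.\]
The $\psi_H$ have disjoint supports, contained in the respective collars. The
operators $K'\in\pc^{-\infty}$ form a globally defined equivariant family. Its
indicial family is $\varphi k\varphi$, where $\varphi$ is the function on $Y$
equal to $\varphi_H$ on $H$.

As $N\to\infty$, $\varphi$ tends strongly to $1$. Since $k$ is a compactly
supported continuous family of compact operators, $\varphi k\varphi\to k$ in
norm, uniformly in $b$ and $\xi$. Fix $N$ so that
$\|k-\varphi k\varphi\|<1/(2|\cM|)$ everywhere. Then
$\|K-K'\|_{\rm ess}<1$ by (\ref{ess}). So the segment from $1+K$ to $1+K'$
consists of Fredholm families, and $\ind(1+K')=0$.

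The operator $1+K'$ preserves the sections supported in
$Z=\bigcup_H\supp\psi_H$, and is the identity on their orthogonal complement.
Because the union is disjoint, $Z$ is also a subset of the half-cylinder
$(N,\infty)\times Y$. Hence $1+K'$ has the same index as
\[1+\rho(t-N-2)\,\cW(\varphi k\varphi)\,\rho(t-N-2)\]
on that half-cylinder. The function $1-\rho(t-N-2)$ has bounded support in
$(N,\infty)$, and $\varphi k\varphi$ is compact-valued with compact support in
$\xi$. So deleting the two factors $\rho$ is a compact perturbation. Finally,
the segment from $1+\varphi k\varphi$ to $1+k$ consists of invertible symbols.
Thus $0=\ind(1+K')=\ind(1+\cW(k))=\Sf(A_Y)$.

For the second claim let $D=\bigoplus_HD_H$, and let $C[D]$ denote the path
$\left[\begin{smallmatrix}\xi&D^*\\D&-\xi\end{smallmatrix}\right]$. The homotopy
(\ref{homot}) gives $\Sf(A_Y)=\Sf(C[D])$. Choose a $\Gamma$-vector bundle
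$V\to B$ and an equivariant map $r:V\to L^2(\cE^-)$ such that $D\oplus r$ is
onto. Then $\ind(D)=[\ker(D\oplus r)]-[V]$ by definition. The homotopy
$C[D\oplus sr]$, $0\le s\le1$, gives
\[\Sf(C[D])+[V]=\Sf(C[D\oplus r])=[\ker(D\oplus r)].\]
The last equality holds because $C[D\oplus r]$ acts as $\xi$ on
$\ker(D\oplus r)$ and is invertible on the complement. So
$\ind(D)=\Sf(A_Y)=0$.
\end{proof}

\section{A converse}

\begin{thm}\label{converse}
Let $X$ be a connected compact manifold with corners, and let
$(n_H)_{H\in\cM}$ be integers. There exists $A\in\pc^1$ as in
Theorem \ref{main}(b), with $b_H^\pm(\xi)=\xi$ and $\ind(D_H)=n_H$ for all $H$,
if and only if $\sum_Hn_H=0$.
\end{thm}

\begin{proof}
The condition is necessary by Theorem \ref{main}. For the converse we are free
to choose the product cusp metric. Indeed, conjugation by the square root of
the ratio of two volume densities preserves (\ref{gdirac}) and the indices.

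Let $A_0=d+d^*+(-1)^{\deg}$ act on cusp differential forms with values in
$\C^N$. It has the form (\ref{dirac}), where $\gamma_H$ is $i$ times Clifford
multiplication by $dt_H$. Since $A_0^2=\Delta+1$, the induced operators
$D_H^0$ are invertible. This realizes the zero vector. By taking direct sums,
it now suffices to realize $n_H=1$, $n_G=-1$ for two given hyperfaces, with all
the other entries zero. If $\dim X=1$, the operator $-i\partial_t$ on
$\overline\R$ does this. Assume therefore that $\dim X\ge2$.

Join interior points of $G$ and $H$ by an embedded arc which follows the
collars near its ends. Thicken it to a tube $\R\times U\subset X^\circ$, with
$U$ an open ball, whose closure meets no other hyperface. Arrange that the
coordinate $t\in\R$ equals $t_H$ near $+\infty$ and $-t_G$ near $-\infty$, and
that the metric is a product on the tube. There
\[A_0=\begin{bmatrix}-i\partial_t&D_0^*\\D_0&i\partial_t\end{bmatrix},\]
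where $D_0$ is an elliptic differential operator between trivial bundles
$\cE^\pm$ over $U$.

For large $N$ there is a symbol $q:S^*U\to GL(\cE^+)$ which is the identity
outside a compact subset of $U$ and has index $1$. It represents the Bott
class of $T^*U$ \cite{as2}. Let $Q$ be a translation-invariant classical
operator of order $0$ on $\R\times U$, with compactly supported convolution
kernel, whose principal symbol restricts to $q-1$ on $\{\xi=0\}$. Set
\[A=A_0+\begin{bmatrix}0&Q^*D_0^*\\D_0Q&0\end{bmatrix}\in\pc^1.\]
This operator is symmetric. Over the tube its principal symbol has diagonal
entries $\pm\xi$, so it is invertible for $\xi\ne0$. For $\xi=0$ its lower
left entry is $\sigma(D_0)q$, so it is invertible there too. Hence $A$ is
elliptic, and it satisfies (\ref{gdirac}) with $b^\pm=\xi$.

Let $Q_0$ be the value at $\xi=0$ of the Fourier transform of $Q$. Then $1+Q_0$
has principal symbol $q$, hence index $1$. At $H$ we find
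$D_H=D_H^0(1+Q_0)$. At $G$ the roles of $\cE^\pm$ are exchanged, and
$D_G=(1+Q_0)^*D_G^0$. These operators are Fredholm, of indices $1$ and $-1$. On
the other hyperfaces nothing has changed.
\end{proof}

\end{document}
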